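\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Av}{Av}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sW}{\mathsf W}
\newcommand{\lo}{\mathtt o}
\newcommand{\lm}{\mathtt m}
\newcommand{\lc}{\mathtt c}
\newcommand{\act}[1]{\mathrm{#1}}

\title{A logical limit law for $1342$-avoiding\\ and $2413$-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ be $1342$, $2413$, or one of their symmetries. We show that every first-order property of a uniform random $\tau$-avoiding permutation, viewed as a pair of linear orders, has a limiting probability. For classes defined by a single pattern, such a law was known only for patterns of size at most three. We also show that (i) convergence to $0$ is always exponentially fast, and (ii) no algorithm separates the sentences with limit $0$ from those with limit $1$. The limit law follows from a general theorem on trees described by equations with a catalytic variable. Its proof uses a finite configuration that hides the bulk of the structure from first-order logic.
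\end{abstract}

\section{Introduction}

\subsection{Background}

A permutation can be regarded as a finite set of points with two linear orders, one by position and one by value. First-order sentences in this language can express the containment of classical and mesh patterns, simplicity, indecomposability, and many other familiar properties; see \citet{ABF}. A sequence of random structures obeys a \emph{logical limit law} when the probability of each first-order sentence converges.

Uniform permutations obey no such law \citep{FW}. \citet{BK} proved one for layered permutations, and raised the question for all proper permutation classes. The most studied classes are the sets $\Av(\tau)$ of permutations avoiding a single pattern $\tau$. \citet*{ABFN} proved the law for $\Av(231)$, together with the fact that a probability tending to $0$ does so exponentially fast. \citet{Oz} then treated $\Av(321)$, which completes the case of patterns of size three. In another direction, \citet{MR} recently proved the law for all classes of growth rate less than $\kappa\approx2.2056$, and the possible limits in those classes are studied by \citet{FMRS}. We know of no limit law for a class $\Av(\tau)$ with $\tau$ of size four or more.

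The proof for $\Av(231)$ follows a method of \citet{Woods}. A $231$-avoiding permutation splits into two smaller ones, whose logical types determine its own. The generating series of the types therefore satisfy a finite algebraic system, to which singularity analysis applies. For patterns of size four, the pieces of the natural decompositions are interleaved along an interface of unbounded length. For enumeration it may be enough to record this length with a catalytic variable. A sentence, however, can test how the two sides are aligned along the interface, so the types of the pieces no longer determine the type of the whole.

\subsection{Main result}

The patterns of size four fall into three Wilf classes, those of $1234$, $1324$ and $1342$. We settle the whole of the third. It consists of the symmetries of $1342$ and of $2413$.

\begin{theorem}\label{thm:main}
Let $\tau$ be one of the ten patterns
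\[1342,\ 1423,\ 2314,\ 2413,\ 2431,\ 3124,\ 3142,\ 3241,\ 4132,\ 4213,\]
and let $\sigma_n$ be uniform among the $\tau$-avoiding permutations of size $n$. Then $\PP(\sigma_n\models\Psi)$ converges for every first-order sentence $\Psi$. In addition,
\begin{enumerate}
\item if the limit is $0$, then $\PP(\sigma_n\models\Psi)=O(\varepsilon^n)$ for some $\varepsilon=\varepsilon(\Psi)<1$;
\item no algorithm, given a sentence whose limit is either $0$ or $1$, decides which of the two it is.
\end{enumerate}
\end{theorem}

Item 1 agrees with what happens in $\Av(231)$. Item 2 does not: in $\Av(231)$ the finite system of \citet{ABFN} can be computed, and it tells whether the limit vanishes.

We encode the permutations by trees in which every node carries a list of \emph{threads}, representing the interface. We then prove a general limit law for such trees (Theorem~\ref{thm:general}). Seen from its root, a large random tree consists of one long branch with finite trees attached. We construct a finite configuration, called a \emph{shield}, with the following property: once it occurs along the branch, nothing further down affects the logical type, however many threads pass through it. A shield can be inserted in an unbounded number of ways at a fixed cost in probability. This forces one to occur, and the limit law follows.

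Several ingredients have a history. Pieces that absorb the rest of a structure are used for minor-closed classes of graphs by \citet{HMNT} and \citet{DK}, where the interface is a single vertex. Our trees are labelled versions of planar $\lambda$-terms \citep{ZG}. Their limiting branch is obtained as for random triangulations \citep{AS}, and its division into rounds resembles the skeleton decomposition of \citet{Krikun}. The insertion arguments descend from the pattern theorem of \citet{Kesten}. Our decompositions of the two classes are variants of those used for enumeration by \citet{BE}, \citet{Stankova} and \citet{Bloom}. We prove them in full, because we need to define the two orders from them. The main new ingredient is the shield.

\medskip
\emph{What about the other patterns?} Theorem~\ref{thm:general} requires a single list of threads, which can be split between two subtrees. We have no such description for the fourteen remaining patterns of size four, and we make no claim about them.

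\section{Preliminaries}

\subsection{Logical types}

All structures are finite and have finitely many unary and binary relations. The unary relations are called \emph{labels}. We write $A\equiv_qB$ when $A$ and $B$ satisfy the same sentences of quantifier depth at most $q$. This relation has finitely many classes, the \emph{$q$-types}. It holds exactly when Duplicator wins the Ehrenfeucht--Fra\"iss\'e game with $q$ moves on $A$ and $B$. We refer to \citet{Libkin} for these facts.

An \emph{ordered sum} of $A_1,\dots,A_m$ is their disjoint union, in which the relations between $x\in A_i$ and $y\in A_j$, for $i<j$, are a fixed function of the labels of $x$ and $y$. We use two standard properties.
\begin{itemize}
\item The $q$-type of an ordered sum depends only on the sequence of $q$-types of its summands. Indeed, Duplicator can play separately on each summand.
\item For $m\ge2^q$, the sums of $m$ and of $m+1$ copies of a structure have the same $q$-type. Here Duplicator chooses a copy by her strategy for linear orders, and takes in it the same element as Spoiler.
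\end{itemize}

An \emph{interval} of a permutation is a set of points that is consecutive in both orders. Replacing an interval by a $q$-equivalent permutation preserves the $q$-type, again by playing separately. The skew sum $\pi\ominus\pi'$ places $\pi$ above and to the left of $\pi'$. It is an ordered sum.

\subsection{Aperiodic monoids}

A finite monoid $M$ is \emph{aperiodic} if there is an $m$ such that $x^m=x^{m+1}$ for all $x\in M$. Call $e\in M$ \emph{full} if $e\in MyM$ for every $y\in M$. The product of all elements of $M$ is full, and so is any product with a full factor. The following fact is classical.

\begin{lemma}\label{lem:monoid}
If $M$ is aperiodic and $e$ is full, then $exe=e$ for all $x\in M$.
\end{lemma}
\begin{proof}
Write $e=a(exe)b$. Iterating gives $e=a^me(xeb)^m$, whence $ae=e$. It also gives $e=(aex)^meb^m$, whence $eb=e$. Therefore $e=(ae)x(eb)=exe$.
\end{proof}

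\subsection{Structures with layers}

The next lemma is a locality argument of the usual kind. It combines two strategies across a thick overlap, with no bound on the number of elements in the overlap.

\begin{lemma}\label{lem:layers}
Let $h=2^{q+1}$. Let $A$ and $B$ be structures whose labels assign to each element a layer in $\{0,\dots,h+1\}$. Assume that
\begin{enumerate}
\item their substructures on layers $1,\dots,h+1$ are identical;
\item their substructures on layers $0,\dots,h$ are $q$-equivalent;
\item the relations between two elements whose layers differ by at least $2$ are a function of their labels, the same function in $A$ and in $B$.
\end{enumerate}
Then $A\equiv_qB$.
\end{lemma}
\begin{proof}
Duplicator keeps two integers $a<b$, initially $0$ and $h+1$. Suppose that Spoiler plays in layer $\ell$. If $\ell\le(a+b)/2$, she answers with the strategy given by assumption 2 and replaces $a$ by $\max(a,\ell)$. Otherwise she copies the move, using assumption 1, and replaces $b$ by $\min(b,\ell)$. Each move divides $b-a$ by at most $2$, so $b-a\ge2$ at the end. Moves of the first kind then lie in layers at most $a$, and moves of the second kind in layers at least $b$. Relations within each kind are preserved by construction, and relations between the two kinds by assumption 3.
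\end{proof}

\subsection{Generating series}

Fix $\gamma>0$ and $\alpha>1$. Let $\mathcal R$ be the set of formal Laurent series $f$ such that
\[[z^n]f=(c(f)+o(1))\,\gamma^nn^{-\alpha}\]
for some real number $c(f)$, possibly zero. Then $\mathcal R$ is a ring, and
\begin{equation}\label{eq:product}
c(fg)=c(f)\,g(1/\gamma)+f(1/\gamma)\,c(g).
\end{equation}
To see this, split the convolution at $n/2$ and apply dominated convergence to each half.

We need one enumerative result. It is due to \citet{Bona} for $1342$, and \citet{Stankova} showed that the two classes are equinumerous.

\begin{proposition}\label{prop:bona}
Both $\Av(1342)$ and $\Av(2413)$, with the empty permutation included, have the generating series
\[F(z)=\frac{32z}{1+20z-8z^2-(1-8z)^{3/2}}=\frac{1+20z-8z^2+(1-8z)^{3/2}}{2(1+z)^3}.\]
\end{proposition}

In particular, for $\gamma=8$ and $\alpha=5/2$, both $F$ and $1/F$ belong to $\mathcal R$, with $c(F)>0$ and $c(1/F)<0$.

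\section{A limit law for trees with threads}

\subsection{Threaded grammars}

A \emph{threaded grammar} has finitely many \emph{sorts}, one of which is initial, and finitely many \emph{rules}. A rule has a sort, prescribes the sorts of at most two ordered children, and has a nonnegative integer size and an \emph{action}. Each node of a derivation tree is labelled by a rule and receives a list of threads. The action produces the lists of its children. With $X,Y$ denoting lists and $a$ a single thread, the possible actions are
\[
\begin{array}{ll@{\qquad\quad}ll}
\act{stop}:&\text{empty list, no children};&\act{close}:&Xa\mapsto X;\\
\act{keep}:&X\mapsto X;&\act{split}:&XY\mapsto(X,Y);\\
\act{test}:&X\mapsto X,\text{ only if }X\ne\varnothing;&\act{graft}:&X\mapsto(X,\varnothing).\\
\act{open}:&X\mapsto Xa,\text{ with $a$ new};&&
\end{array}
\]
Lists are thus ordered from the oldest thread on the left to the newest on the right.

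A \emph{term} is a finite derivation tree with lists obeying these actions. Its size is the sum of the sizes of its nodes. The \emph{state} of a node consists of its sort and the length of its list. The sort, list and state of a term are those of its root. Every thread received by a node is closed exactly once in the subtree of that node. The length of the list is therefore the number of closing nodes minus the number of opening nodes in this subtree. Hence the labelled tree determines all lists, up to the names of the threads, and we identify a term with its labelled tree.

We view a term as a structure on its set of nodes. It has a label for each rule and three binary relations. For $j=1,2$, the relation $x\prec_jy$ says that $y$ is in the subtree of the $j$th child of $x$. The third relation links the node that opens a thread to the node that closes it.

A \emph{context} is a derivation tree in which one leaf is a hole $\square$ of a given sort, and all subtrees hanging from the path to the hole are terms. This path, without the hole, is the \emph{spine}, and its number of nodes is the \emph{depth}. We write $|K|$ for the size of a context $K$, and $K[T]$ or $KK'$ for the result of filling its hole by a term $T$ or a context $K'$.

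A context can be run on a list by descending its spine. Each step does one of the following.
\begin{itemize}
\item It leaves the list unchanged, or appends a new thread.
\item It drops threads \emph{on the right}. This happens at a closing node, and at a split when the spine goes to the first child.
\item It drops threads \emph{on the left}. This happens at a split when the spine goes to the second child.
\item It drops the whole list. This happens at a graft when the spine goes to the second child.
\end{itemize}
The context prescribes how many threads are dropped at each step. The run succeeds if all steps, including tests, are possible.

\begin{theorem}\label{thm:general}
Let $x_0$ be the state with the initial sort and the empty list. Suppose that a threaded grammar has a sort $\sW$ with the following properties.
\begin{enumerate}
\item[(A)] Every opening rule has sort $\sW$. There is a context $\Omega$, with root and hole of sort $\sW$, that takes every list $X$ to $Xa$ with $a$ new.
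\item[(B)] There is a term $Z$ of state $(\sW,1)$. There are also integers $u,v\ge0$ and a derivation tree $\Phi$ of sort $\sW$ with two holes, such that $\Phi[T,T']$ is a term whenever $T,T'$ are terms of sort $\sW$ with nonempty lists. Its list is $XUYV$, where $X$ and $Y$ are the lists received by $T$ and $T'$, $|U|=u$ and $|V|=v$.
\item[(C)] Each state has only finitely many terms with no node of sort $\sW$.
\item[(D)] For some $\gamma>0$ and $\alpha>1$, the generating series $f_x$ of the terms of state $x$ lies in $\mathcal R$ for every state $x$. Moreover $c_x:=c(f_x)$ is positive for $x=x_0$ and for $x=(\sW,1)$.
\end{enumerate}
Then a uniform random term $T_n$ of state $x_0$ and size $n$ obeys a logical limit law.
\end{theorem}

For the rest of this section we fix such a grammar and a quantifier depth $q\ge1$, and set $h=2^{q+1}$.

\subsection{Rounds and columns}

\begin{lemma}\label{lem:transparent}
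Suppose that a context runs successfully on a list $PXQ$, where $X$ is nonempty and all threads of $X$ reach the hole. Then the same holds with $X$ replaced by any nonempty list, and all other threads are opened and closed at the same nodes as before.
\end{lemma}
\begin{proof}
No step drops the whole list. Drops on the left involve only threads to the left of $X$, and drops on the right only threads to the right of $X$. These steps are unaffected by the replacement. All tests succeed, since the list is never empty.
\end{proof}

Let $K$ be a context with root and hole of sort $\sW$. We call $K$ a \emph{round} if it takes $PX$ to $XP'$ for nonempty $X$, where $P'$ consists of threads opened in $K$. Then $P$ is its \emph{input} and $P'$ its \emph{output}. The input is necessarily dropped on the left. We call $K$ a \emph{drain} with input $P$ if it takes $XP$ to $X$ for nonempty $X$. By Lemma~\ref{lem:transparent}, it suffices to check either property for one nonempty $X$.

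For example, $\Omega$ is a round with empty input, and $\Phi[\square,Z]$ is a drain with an input of length $1+u+v$. The context
\[N=\Omega^v\,\Phi[Z,\square]\]
is a round with an input of length $1+u$ and empty output.

A \emph{column} is a tuple $\mathbf k=(K_h,\dots,K_1,K_0)$, where $K_h,\dots,K_1$ are rounds, $K_0$ is a drain, and the output of $K_{i+1}$ has the same length as the input of $K_i$. We associate with it a structure $S(\mathbf k)$ on the nodes of the context $K_h\cdots K_0$, with their rule labels and the relations $\prec_1,\prec_2$. Its threads are the threads internal to each $K_i$, together with those obtained by identifying, in order, the output of $K_{i+1}$ with the input of $K_i$. Additional labels record that a node of $K_i$ has layer $i$, whether it lies on the spine, and if so which child continues the spine.

Columns form a monoid under the product
\[\mathbf k\mathbf k'=(K_hK'_h,\ \dots,\ K_1K'_1,\ K'_0K_0).\]
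Indeed, in each coordinate the input of the product is the input from $\mathbf k$ followed by the input from $\mathbf k'$, and likewise for outputs. The drains are composed in reverse order because they remove threads on the right.

\begin{lemma}\label{lem:column}
There is a column $\mathbf e=(E_h,\dots,E_0)$, with every input nonempty, such that $S(\mathbf e\mathbf k\mathbf e)\equiv_qS(\mathbf e)$ for every column $\mathbf k$.
\end{lemma}
\begin{proof}
In the structure of a product of columns, no thread joins two different factors. Let $x$ and $y$ belong to different factors. Then $x\prec_jy$ holds exactly when the spine leaves $x$ through its $j$th child and the context containing $x$ comes before the one containing $y$. This depends only on the labels of $x,y$ and on the order of the two factors. So the structure of a product is an ordered sum, and the $q$-types of columns form a finite aperiodic monoid.

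Choose a column whose type is full, and multiply it by the column
\[(N\Omega^{1+u},\ \dots,\ N\Omega^{1+u},\ N\Omega^{1+u+v},\ \Phi[\square,Z]).\]
The result $\mathbf e$ has nonempty inputs and its type is still full. Lemma~\ref{lem:monoid} applies.
\end{proof}

\subsection{Shields}

We want to surround an arbitrary column with two copies of $\mathbf e$. Put $E_{h+1}=\Omega^p$, where $p\ge1$ is the length of the input of $E_h$. The \emph{shield} consists of the contexts
\begin{align*}
D_{h+1}&=E_{h+1},& D_i&=E_{i+1}E_i\quad(2\le i\le h),\\
D_1&=E_2\,\Omega\,E_1\,\Omega^u,& D_0&=\Omega^v\,E_1\,E_0\,\Phi[E_0[Z],\square],
\end{align*}
joined by threads as follows. Each $E_i$ appears twice. For $i\ge1$ its \emph{first} copy is the one in $D_i$, and for $i=0$ it is the one inside $\Phi$. Write $L_i$ and $L'_i$ for the outputs of the first and second copies of $E_i$, where $1\le i\le h+1$. These lists are nonempty.
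\begin{itemize}
\item The lists $L_{i+1}$ and $L'_{i+1}$ are the inputs of the first and second copies of $E_i$, respectively.
\item The single $\Omega$ in $D_1$ outputs a thread $a$, which is closed in $Z$.
\item The outputs of $\Omega^u$ and $\Omega^v$ are the lists $U$ and $V$ closed in $\Phi$.
\item All other threads are internal to a copy of $E_i$, $\Omega$, $\Phi$ or $Z$.
\end{itemize}

Call a context \emph{initial} if it has the initial sort and runs successfully on the empty list. Its threads are those of this run. An \emph{occurrence} of the shield in an initial context is a factorization of it as
\begin{equation}\label{eq:occurrence}
A\;D_{h+1}K_{h+1}\;D_hK_h\;\cdots\;D_1K_1\;D_0\;B
\end{equation}
in which the threads opened or closed in the $D_i$ are exactly those just described. The contexts $A$, $K_i$ and $B$ are arbitrary and may be empty. An initial context is \emph{shielded} if it has an occurrence of the shield.

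\begin{lemma}\label{lem:absorb}
If $\Gamma$ is shielded, then all terms $\Gamma[T]$ of state $x_0$ have the same $q$-type.
\end{lemma}
\begin{proof}
Fix an occurrence \eqref{eq:occurrence}. Call a thread \emph{foreign} if it is not a thread of this occurrence. We first show that the $K_i$ are rounds.

Let $1\le i\le h+1$, and pick a thread $b$ of $L_i$. It is opened in $D_i$, passes through $K_i$, and is dropped on the left in $D_{i-1}$. This drop takes place in the first copy of $E_{i-1}$ if $i\ge2$, and in $\Phi$ if $i=1$. A foreign thread in the list at the root of $K_i$ was opened above $D_i$, so it lies to the left of $b$. If it reached $D_{i-1}$, it would be dropped no later than $b$. It would then be closed in $D_{i-1}$, which is impossible for a foreign thread.

Thus $K_i$ drops all the foreign threads it receives. It drops them on the left, because $b$ stays. It drops no thread of the shield. Hence it takes a list $PX$ to $XP'$, where $P$ consists of the foreign threads it receives, $X\ne\varnothing$ of threads of the shield, and $P'$ of threads opened in $K_i$. So $K_i$ is a round. Its output passes through $D_{i-1}$ and forms the input of $K_{i-1}$ if $i\ge2$, or the list $M_0$ at the root of $B$ if $i=1$.

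Now fill the hole with $T$. The list at the root of $\Phi$ is $aL_1UM_0V$, and the context $K_0=\Phi[\square,B[T]]$ takes it to $aL_1$. Therefore $K_0$ is a drain with input $UM_0V$, and
\[\mathbf k_T=(K_h,\dots,K_2,\ \Omega^uK_1\Omega^v,\ K_0)\]
is a column. Regrouping the factors of \eqref{eq:occurrence} gives
\begin{align*}
\Gamma[T]={}&(A\,E_{h+1}K_{h+1}E_{h+1})\,(E_hK_hE_h)\cdots(E_2K_2E_2)\\
&(\Omega\,E_1\,\Omega^uK_1\Omega^v\,E_1)\,(E_0K_0E_0[Z]).
\end{align*}
Assign the layers $h+1,h,\dots,0$ to the successive parentheses. Label each node on the path from the root to $Z$ by the child that continues this path. We check the three assumptions of Lemma~\ref{lem:layers} for two choices of $T$.

First, $T$ lies in layer $0$, so the substructure on layers $1,\dots,h+1$ does not depend on $T$. Second, the substructure on layers $0,\dots,h$ is an ordered sum of $S(\mathbf e\mathbf k_T\mathbf e)$ and a fixed structure formed by $\Omega$ and $Z$. By Lemma~\ref{lem:column}, its $q$-type does not depend on $T$. Third, we have shown that threads join only equal or consecutive layers. For $x$ and $y$ in different layers, $x\prec_jy$ holds exactly when $x$ has the higher layer and the path to $Z$ leaves $x$ through its $j$th child. This is determined by the labels.
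\end{proof}

A \emph{site} of an initial context is a spine node of sort $\sW$ with a nonempty list. A shield can be inserted at every site, however long its list is.

\begin{lemma}\label{lem:insert}
Let $t$ be a site of an initial context $\Gamma$. There is a factorization $\Gamma=AK_{h+1}\cdots K_1B$, with $B$ rooted at $t$, such that \eqref{eq:occurrence} is an occurrence of the shield in an initial context $\Gamma'$. The threads of $\Gamma$ are unchanged in $\Gamma'$, and the two holes have the same state.
\end{lemma}
\begin{proof}
Set $t_0=t$, and let $M_i$ denote the list at $t_i$. For $i=0,\dots,h$, let $t_{i+1}$ be the node that opens the oldest thread of $M_i$. If $M_i$ is empty, set $t_{i+1}=t_i$ instead. All these nodes have sort $\sW$, by (A). Let $K_{i+1}$ be the part of $\Gamma$ rooted at $t_{i+1}$ with its hole at $t_i$.

We claim that $K_{i+1}$ is a round with input $M_{i+1}$ and output $M_i$. This is clear if $M_i$ is empty. Otherwise the root of $K_{i+1}$ opens the oldest thread $b$ of $M_i$, and the rest of $K_{i+1}$ takes $M_{i+1}b$ to $M_i$. By Lemma~\ref{lem:transparent} we may replace $b$ by $Xb$ in this run. So $K_{i+1}$ takes $M_{i+1}X$ to $XM_i$, as claimed.

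We now run \eqref{eq:occurrence} on the empty list. After $A$ the list is $M_{h+1}$, and after $E_{h+1}K_{h+1}E_{h+1}$ it is $L_{h+1}M_hL'_{h+1}$. For $i=h,\dots,2$, the three rounds $E_i,K_i,E_i$ act as follows:
\[L_{i+1}M_iL'_{i+1}\ \mapsto\ M_iL'_{i+1}L_i\ \mapsto\ L'_{i+1}L_iM_{i-1}\ \mapsto\ L_iM_{i-1}L'_i.\]
Each of them finds its own input on the left, followed by a nonempty list. In the same way, $\Omega E_1\Omega^uK_1\Omega^vE_1$ takes $L_2M_1L'_2$ to $aL_1UM_0VL'_1$. The drain $E_0$ removes $L'_1$. Finally, $\Phi$ sends $aL_1$ to $E_0[Z]$ and the nonempty list $M_0$ to $B$. So the run succeeds, and every thread has the required endpoints.
\end{proof}

\subsection{The limiting spine}

Let $\Gamma$ be an initial context whose hole has state $x$. By (D),
\begin{equation}\label{eq:mu}
\PP(T_n=\Gamma[T]\text{ for some }T)=\frac{[z^{n-|\Gamma|}]f_x}{[z^n]f_{x_0}}\ \longrightarrow\ \mu(\Gamma):=\gamma^{-|\Gamma|}\frac{c_x}{c_{x_0}}.
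\end{equation}

\begin{lemma}\label{lem:spine}
For every $m$, the function $\mu$ is a probability distribution on the initial contexts of depth $m$. If $\Gamma_m$ has this distribution, then its number of sites $s(\Gamma_m)$ tends to infinity in probability as $m\to\infty$.
\end{lemma}
\begin{proof}
Decompose the terms of state $x$ according to the rule at the root and the states of its children. This expresses $f_x$ as a finite sum of series $z^r$, $z^rf_y$ and $z^rf_yf_{y'}$. Applying \eqref{eq:product} gives
\[c_x=\sum_K\gamma^{-|K|}c_{x(K)},\]
where $K$ ranges over the contexts of depth $1$ that run successfully from state $x$, and $x(K)$ is the resulting state of the hole. We can therefore grow an infinite spine from $x_0$, by appending $K$ with probability $\gamma^{-|K|}c_{x(K)}/c_x$ when the current state is $x$. The first $m$ steps have law $\mu$, and the successive states form a Markov chain on $\{x:c_x>0\}$.

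This chain can reach $(\sW,1)$ from each of its states $x$. Indeed, $x$ has infinitely many terms, so by (C) some context leads from $x$ to a state $(\sW,k)$. Copies of $\Omega$ followed by copies of $N$ lead from there to $(\sW,1)$. The resulting context has positive probability, since $c_{(\sW,1)}>0$.

Consider the event that the infinite spine has finitely many sites. By (A), from some point on it opens a thread only when its list is empty. The lengths of its lists are then bounded, so some state is visited infinitely often. By the Markov property, the state $(\sW,1)$ is then almost surely visited infinitely often too. Each such visit is a site, so the event has probability zero.
\end{proof}

\begin{lemma}\label{lem:shielded}
The probability that $\Gamma_m$ is shielded tends to $1$ as $m\to\infty$.
\end{lemma}
\begin{proof}
Let the shield have $g$ nodes, total size $d$ and total depth $\ell$. For an unshielded initial context $\Gamma$ of depth $m$ and a site $t$ of $\Gamma$, Lemma~\ref{lem:insert} produces an initial context $\Gamma'$ of depth $m+\ell$ with a distinguished occurrence $\omega$. We have $\mu(\Gamma')=\gamma^{-d}\mu(\Gamma)$, and the pair $(\Gamma',\omega)$ determines $(\Gamma,t)$.

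Every occurrence in $\Gamma'$ shares a node with $\omega$. Otherwise each of its pieces would lie within one of the factors $A,K_i,B$, and it would be an occurrence in $\Gamma$. Moreover, an occurrence is determined by one of its nodes and the role of that node in the shield, since consecutive pieces are linked by threads. Thus $\Gamma'$ has at most $g^2$ occurrences, and it arises from at most $g^2$ pairs $(\Gamma,t)$. Summing over these pairs gives
\[\sum_{\Gamma\text{ unshielded of depth }m}s(\Gamma)\,\mu(\Gamma)\ \le\ g^2\gamma^d\sum_{\Gamma'\text{ of depth }m+\ell}\mu(\Gamma')\ =\ g^2\gamma^d.\]
For every $r\ge1$, the probability that $\Gamma_m$ is unshielded is therefore at most $\PP(s(\Gamma_m)<r)+g^2\gamma^d/r$. We conclude with Lemma~\ref{lem:spine}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $\Psi$ have quantifier depth at most $q$. By Lemma~\ref{lem:absorb}, each shielded context with $\mu(\Gamma)>0$ forces either $\Psi$ or $\neg\Psi$. Let $p_m$ and $p'_m$ be the total $\mu$-masses of the shielded contexts of depth $m$ that force $\Psi$ and $\neg\Psi$, respectively.

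For distinct contexts $\Gamma,\Gamma'$ of the same depth, the events in \eqref{eq:mu} are disjoint once $n>|\Gamma|+|\Gamma'|$. Indeed, if both events hold, the holes are at different nodes of the same depth, so the two contexts together cover $T_n$. Applying \eqref{eq:mu} to larger and larger finite families of contexts, we obtain
\[p_m\le\liminf_{n\to\infty}\PP(T_n\models\Psi)\le\limsup_{n\to\infty}\PP(T_n\models\Psi)\le1-p'_m.\]
By Lemma~\ref{lem:shielded}, $p_m+p'_m$ tends to $1$. Hence the limit exists. \qed

\section{Proof of Theorem~\ref{thm:main}}

The symmetries of permutations reverse or exchange the two orders, so they preserve first-order definability. It suffices to treat $\tau=1342$ and $\tau=2413$. In the two grammars below the initial sort is $\sF$. Rules marked with a bullet have size $1$, and the others have size $0$. A nested expression abbreviates several rules, with a separate auxiliary sort for each inner node.

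\subsection{A grammar for $\Av(1342)$}

Consider the grammar
\begin{equation}\label{eq:gr1342}
\begin{aligned}
\sF&\to\act{stop}\ \mid\ \act{graft}(\sW,\sF),\\
\sW&\to\act{open}^\bullet(\sW)\ \mid\ \act{keep}^\bullet(\sG),\\
\sG&\to\act{stop}\ \mid\ \act{test}(\sW)\ \mid\ \act{split}(\act{close}(\sG),\sG).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:1342}
The terms of state $(\sF,0)$ of \eqref{eq:gr1342} are in bijection with $\Av(1342)$. The points of the permutation are the nodes of size $1$, and its two orders are defined in the term by fixed first-order formulas.
\end{lemma}
\begin{proof}
\emph{From permutations to diagrams.} A \emph{diagram} is a word over $\{\lo,\lm,\lc\}$ with no factor $\lo\lc$, together with \emph{arcs} matching the letters $\lo$ bijectively to later letters $\lc$. It defines a permutation whose points are the letters $\lm$ and the arcs. The position order is the order of the letters $\lm$ and $\lc$. The value order is the reverse of the order of the letters $\lm$ and $\lo$. Every arc passes over an $\lm$, and it follows that the letters $\lm$ are exactly the left-to-right minima.

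Every permutation comes from exactly one diagram. Indeed, the word must be a concatenation of factors $\lo^i\lm\,\lc^j$, one for each left-to-right minimum. The letters $\lo$ in such a factor list the points above this minimum and below the previous one, if any. The letters $\lc$ list the points to its right and to the left of the next one, if any. For example, $3142$ has the word $\lo\lm\lo\lm\lc\lc$ with two crossing arcs.

In an occurrence of $1342$, the first point may be taken to be a left-to-right minimum. The other three points are then arcs $x,y,z$ passing over it, whose ends appear in the order
\begin{equation}\label{eq:triple}
\lo_x\ \lo_y\ \lo_z\ \lc_y\ \lc_x\ \lc_z.
\end{equation}
Conversely, such a \emph{forbidden triple} has an $\lm$ between $\lo_z$ and $\lc_y$, and so yields an occurrence of $1342$. Thus $\Av(1342)$ corresponds to the diagrams with no forbidden triple. Note that $z$ crosses both $x$ and $y$ in \eqref{eq:triple}.

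\emph{From diagrams to terms.} A \emph{$k$-tail} consists of a word with no factor $\lo\lc$, an ordered list of $k$ extra letters $\lo$ placed before the word, and a matching as above with no forbidden triple. We require that some arc be pending, that is, opened and not yet closed, just before each letter of the word. The extra letters do not count towards the size and may be followed directly by $\lc$. The only $0$-tail is empty.

We show, by induction on the length of the word, that $k$-tails correspond to terms of state $(\sG,k)$, with threads representing arcs. For $k\ge1$, the tails starting with $\lo$ or $\lm$ correspond to terms of state $(\sW,k)$. Removing an initial $\lm$ leaves an arbitrary $k$-tail. Turning an initial $\lo$ into an extra letter leaves an arbitrary $(k+1)$-tail starting with $\lo$ or $\lm$. These are the two rules for $\sW$.

Suppose that the word starts with $\lc$, closing the arc $a$ in the list $XaY$ of pending arcs. We claim that at some moment after this letter, the pending arcs are exactly those of $X$. If $X$ is empty, this happens at the end. Otherwise let $x$ be the first arc of $X$ to be closed, and suppose that some arc outside $X$ is pending at every moment until then. Let $z$ be the oldest such arc that is pending when $x$ is closed. If $z\in Y$, then $(x,a,z)$ is a forbidden triple. If not, some arc $y\notin X$ was pending just before $z$ was opened. By the choice of $z$, the arc $y$ is closed before $x$, and $(x,y,z)$ is a forbidden triple. This proves the claim.

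Cutting at the first such moment writes the word as $\lc\,w_2w_1$, where $w_2$ is a $|Y|$-tail and $w_1$ is an $|X|$-tail. Conversely, any two such tails give a $k$-tail. The conditions on factors and on pending arcs are immediate. No arc of one tail crosses an arc of the other, so a forbidden triple would have to involve $a$. As $a$ is closed first, it would play the role of $y$, with $x\in X$ and $z\in Y$. But then $z$ is closed before $x$, contrary to \eqref{eq:triple}. This gives the last rule for $\sG$.

Finally, cut a diagram at every moment when no arc is pending. Each piece is either $\lm$, or $\lo$ followed by a $1$-tail starting with $\lo$ or $\lm$. These pieces are the terms of state $(\sW,0)$, and they can be concatenated freely. This gives the rules for $\sF$.

\emph{Definability.} The letters $\lo$, $\lm$ and $\lc$ are the open, keep and split nodes, respectively. An arc joins an opening node to the parent of the node that closes its thread. The word is read in preorder, visiting the second child first at a split and the first child first at a graft. This order is first-order definable by looking at the lowest common ancestor of two nodes. The two orders of the permutation are therefore definable as well.
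\end{proof}

\subsection{A grammar for $\Av(2413)$}

A \emph{slot} of a permutation of size $n$ is one of the $n+1$ gaps in its value order. For a permutation avoiding $2413$, a slot is \emph{active} if appending a last point at that height creates no $2413$. Equivalently, no occurrence of $231$ has its first point below the slot and its second point above it. The bottom and top slots are always active. The active slots divide the points into \emph{blocks}. If there are $k$ blocks, we number the active slots $0,\dots,k$ from the bottom.

\begin{lemma}\label{lem:blocks}
Write a permutation of size $n\ge1$ in one-line notation as $\sigma=L\,n\,R$. Then $\sigma$ avoids $2413$ if and only if $L$ avoids $2413$ and $R=R_k\cdots R_1R_0$, where $k$ is the number of blocks of $L$ and each $R_j$ is a possibly empty $2413$-avoiding permutation lying in active slot $j$ of $L$.

In this case, if $R$ is empty, the blocks of $\sigma$ are those of $L$ followed by $\{n\}$. Otherwise, let $j$ be least with $R_j$ nonempty. The blocks of $\sigma$ are then the lowest $j$ blocks of $L$, the blocks of $R_j$, and one block containing all remaining points.
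\end{lemma}
\begin{proof}
If $\sigma$ avoids $2413$, every point of $R$ lies in an active slot of $L$. If $r$ precedes $r'$ in $R$ and $r<l<r'$ for some $l$ in $L$, then $l\,n\,r\,r'$ is an occurrence of $2413$. So the slots are used in decreasing order, as stated.

Conversely, suppose that $\sigma$ has the stated form. Each $R_j$ is an interval of $\sigma$, and $2413$ has no interval of size $2$ or $3$. An occurrence of $2413$ therefore uses at most one point of each $R_j$, so its points outside $L$ form a decreasing sequence. Since $2413$ ends with an ascent, at most one point is outside $L$. Such a point lies in an active slot of $L$, and we get a contradiction in all cases.

If $R$ is empty, all occurrences of $231$ lie in $L$, which gives the blocks. Otherwise, consider first a slot no higher than the one immediately above $R_j$. An occurrence of $231$ whose first point is below this slot lies entirely in $L$ or entirely in $R_j$. The active slots in this range are thus the slots $0,\dots,j-1$ of $L$ and the active slots of $R_j$. Now take a higher slot other than the top one. The lowest point $l$ above $R_j$ then belongs to $L$ and is below this slot. For any $r$ in $R_j$, the occurrence $l\,n\,r$ shows that the slot is not active.
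\end{proof}

This leads to the grammar
\begin{equation}\label{eq:gr2413}
\begin{aligned}
\sF&\to\act{stop}\ \mid\ \act{graft}^\bullet(\sW,\sF),\\
\sW&\to\act{keep}(\sG)\ \mid\ \act{open}(\act{graft}(\sW,\sF)),\\
\sG&\to\act{stop}\ \mid\ \act{close}^\bullet(\sG)\ \mid\ \act{split}^\bullet(\sW,\act{close}(\act{test}(\sG))).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:2413}
The conclusions of Lemma~\ref{lem:1342} hold for the grammar \eqref{eq:gr2413} and the class $\Av(2413)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:blocks} and induction, the terms have the following meanings.
\begin{itemize}
\item State $(\sF,0)$ encodes all permutations avoiding $2413$.
\item State $(\sG,k)$ encodes those with exactly $k$ blocks.
\item State $(\sW,j)$ encodes the tuples $(L;R_{j+1},\dots,R_k)$ of such permutations in which $L$ has $k\ge j$ blocks.
\end{itemize}
Indeed, the first rule for $\sW$ is the case $k=j$, and the second detaches $R_{j+1}$. The nontrivial rule for $\sF$ adds the maximum and $R_0$. The last two rules for $\sG$ are the two cases in the description of the blocks, where the test ensures that $R_j$ is nonempty. Each node of size $1$ represents the maximum of the permutation encoded by its subtree.

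The threads at a node of state $(\sG,k)$ represent its $k$ blocks. Those at a node of state $(\sW,j)$ represent the lowest $j$ blocks of $L$. Define the \emph{owner} of a thread to be its closing node if that node has size $1$, and the parent of its closing node otherwise. We count a node among its own ancestors. We claim that the following holds for a point $x$ in the subtree of a node $w$ of sort $\sG$ or $\sW$.
\begin{quote}
The point $x$ lies in the block of the oldest thread at $w$ whose owner is an ancestor of $x$. If there is no such thread, it lies in none of the represented blocks.
\end{quote}
This follows by induction on the subtree. At a node of sort $\sG$ and size $1$, the blocks represented below are retained. The remaining points form the last block, whose thread is the newest in the list and is owned by the node itself. At an opening node, the newest thread of the list below is omitted together with its block, and the grafted points belong to no represented block. At a keep node nothing changes.

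We can now compare two points. Suppose first that neither is an ancestor of the other. Their lowest common ancestor is a split or a graft, whose first child $w$ has some state $(\sW,j)$ and whose second child encodes $R_j$. Let $x$ be the point under $w$ and $y$ the other point. Then $x$ is to the left of $y$. Moreover, $x$ is below $y$ exactly when it belongs to one of the lowest $j$ blocks of $L$. By the claim, this means that some node on the path from $w$ to $x$ owns a thread opened strictly above $w$.

Suppose next that $x$ is a proper ancestor of $y$. Then $x$ is above $y$ in value. If $x$ is a closing node, $y$ is to its left. Otherwise, $y$ is to the left of $x$ exactly when it lies under the first keep node reached from $x$ by following first children, since the subtree of that node encodes $L$. All these conditions are first-order.
\end{proof}

\subsection{Completing the proof of the limit law}

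We check the hypotheses of Theorem~\ref{thm:general}. For the grammar \eqref{eq:gr1342}, conditions (A) and (B) hold with $(u,v)=(1,0)$ and
\begin{align*}
\Omega&=\act{open}(\square),\qquad Z=\act{keep}(\act{split}(\act{close}(\act{stop}),\act{stop})),\\
\Phi&=\act{keep}(\act{split}(\act{close}(\act{test}(\square_1)),\act{test}(\square_2))).
\end{align*}
For the grammar \eqref{eq:gr2413}, write $\langle T,T'\rangle=\act{split}(T,\act{close}(\act{test}(T')))$. Then they hold with $(u,v)=(0,3)$ and
\begin{align*}
\Omega&=\act{open}(\act{graft}(\square,\act{stop})),\qquad Z=\act{keep}(\act{close}(\act{stop})),\\
\Phi&=\act{keep}\big(\langle\square_1,\langle\square_2,\act{close}(\act{stop})\rangle\rangle\big).
\end{align*}
In both grammars, a term with no node of sort $\sW$ opens no thread. Its number of nodes is then bounded in terms of the length of its list. This gives (C).

For (D), take $\gamma=8$ and $\alpha=5/2$. The series of the initial state is the series $F$ of Proposition~\ref{prop:bona}. Let $W_k$ and $G_k$ be the series of the states $(\sW,k)$ and $(\sG,k)$. In both grammars $G_0=1$. The grammar \eqref{eq:gr1342} gives, for $k\ge0$,
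\[W_0=1-\frac1F,\qquad W_{k+1}=\frac{W_k}{z}-G_k,\qquad G_{k+1}=W_{k+1}+\sum_{i=0}^kG_iG_{k-i}.\]
The grammar \eqref{eq:gr2413} gives
\[W_0=\frac1z\Big(1-\frac1F\Big),\qquad W_{k+1}=\frac{W_k-G_k}{F},\qquad G_{k+1}=zG_k+z\sum_{i=1}^kW_{k-i}G_i.\]
By induction, all $W_k$ and $G_k$ are polynomials in $z$, $1/z$ and $1/F$. Hence they lie in the ring $\mathcal R$. The series of the remaining states are zero or are products of these with $F$ and powers of $z$, so they lie in $\mathcal R$ too.

In both cases $c(W_0)>0$, because $c(1/F)<0$. In the first grammar $W_1=W_0/z-1$. In the second, the rules give $W_1\ge W_2\ge G_2\ge z^2W_0$ coefficient by coefficient. So $c(W_1)>0$, and (D) holds.

By Lemmas~\ref{lem:1342} and~\ref{lem:2413}, each sentence about $\sigma_n$ translates into a sentence about $T_n$ with the same probability. Theorem~\ref{thm:general} now gives the limit law.

\subsection{Sentences with limit zero}

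From now on $\cC$ denotes $\Av(1342)$ or $\Av(2413)$, and $\cC_n$ its set of permutations of size $n$.

\begin{lemma}\label{lem:interval}
For every nonempty $\pi\in\cC$, the probability that $\sigma_n$ has no interval with pattern $\pi$ is exponentially small.
\end{lemma}
\begin{proof}
Let $\ell=|\pi|$. Given $\sigma\in\cC$ and one of its points, we build $\sigma'\in\cC$ with a marked interval $I$ of pattern $\pi$. For $\Av(2413)$, replace the point by a copy of $\pi$. This creates no $2413$, since that pattern has no interval of size $2$ or $3$. For $\Av(1342)$, insert the diagram of $\pi$ immediately before the letter $\lo$ or $\lm$ of the point. The new arcs cross no old ones, so no forbidden triple appears.

The size increases by a constant $d\le\ell$, and $(\sigma',I)$ determines both $\sigma$ and the chosen point. Intervals of $\sigma'$ disjoint from $I$ are intervals of $\sigma$, and fewer than $2\ell$ intervals of size $\ell$ meet $I$.

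Let $b_i$ count the permutations in $\cC_{n+id}$ with at most $2\ell i$ intervals of pattern $\pi$. Double counting gives $nb_i\le2\ell(i+1)b_{i+1}$. Hence, for every $r\ge1$,
\[b_0\le(2\ell r/n)^r\,|\cC_{n+rd}|=O\big((2\ell\,8^dr/n)^r\,8^n\big).\]
Take $r=\lfloor\delta n\rfloor$ with $\delta=1/(4\ell\,8^d)$. Then $b_0=O(2^{-\delta n}8^n)$, whereas $|\cC_n|$ has order $8^nn^{-5/2}$.
\end{proof}

Let $\Psi$ have quantifier depth at most $q$, where $q\ge4$. The class $\cC$ is closed under $\ominus$, and its $q$-types form a finite aperiodic monoid under this operation. By Lemma~\ref{lem:monoid}, there is a nonempty $\pi\in\cC$ such that $\pi\ominus\rho\ominus\pi\equiv_q\pi$ for all $\rho\in\cC$.

Suppose that some $\sigma\in\cC$ satisfies $\Psi$ and has an interval with pattern $\pi$. Replace this interval by $\pi\ominus\rho\ominus\pi$. The result is $q$-equivalent to $\sigma$, so it satisfies $\Psi$. It also lies in $\cC$, because $q\ge4$. Distinct $\rho$ give distinct permutations, so that
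\[\PP(\sigma_n\models\Psi)\ge\frac{|\cC_{n-|\sigma|-|\pi|}|}{|\cC_n|}\longrightarrow8^{-|\sigma|-|\pi|}>0.\]
Consequently, if the limit is $0$, no model of $\Psi$ in $\cC$ has an interval with pattern $\pi$. Item 1 of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:interval}.

\subsection{Undecidability}

We use two known facts. The first is the grid form of Trakhtenbrot's theorem; see \citet[Chapter 9]{Libkin} for the method. From a Turing machine $M$, one can compute an integer $r$ and a first-order sentence $\theta_M$ about graphs with vertex colours $1,\dots,r$, with the following property. If $M$ halts, then $\theta_M$ holds in some coloured square grid. If $M$ does not halt, then $\theta_M$ holds in no finite coloured graph. The colours record the coordinates modulo $3$, the borders, and the entries of the computation table, and $\theta_M$ checks that they are locally consistent.

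The second fact concerns the \emph{incidence graph} of a permutation, which is the union of the two paths through its points in position order and in value order. Recall that a monotone grid class consists of the permutations that can be cut by horizontal and vertical lines into an array of cells, each of which is increasing, decreasing or empty as prescribed by a fixed matrix. \citet*[Section 3]{JOP} show that our classes $\cC$ have their \emph{long path property}. Their proof of the tree-width lower bound for such classes gives, for each $m$, a monotone grid class contained in $\cC$ and a permutation in it whose incidence graph has the $m\times m$ grid as a spanning subgraph.

With any permutation, associate the following coloured graph. Its vertices are the maximal monotone intervals with length between $2$ and $r+1$, and an interval of length $i+1$ has colour $i$. Two vertices are adjacent if they are consecutive in one of the two orders. This graph is first-order definable in the permutation. So we can compute a sentence $\Theta_M$ stating that it satisfies $\theta_M$.

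If $M$ does not halt, no permutation satisfies $\Theta_M$. Suppose that $M$ halts, so that $\theta_M$ holds in a coloured $(m-2)\times(m-2)$ grid for some $m$. Take the permutation given by the second fact. Each interior vertex of its grid has four distinct neighbours in the grid. It therefore has no other neighbour, and is not adjacent to any point in both orders. Replace each point by a monotone interval with the direction of its cell. Use length $i+1$ for an interior vertex that should have colour $i$, and length $r+2$ for a boundary vertex. The resulting permutation $\pi$ remains in the monotone grid class, hence in $\cC$. Its associated graph is the required coloured grid, so $\pi\models\Theta_M$.

Finally, let $\Psi_M$ state that some interval satisfies $\Theta_M$. This is a first-order sentence, computable from $M$, since an interval is specified by its leftmost and rightmost points. If $M$ does not halt, it has probability $0$ for every $n$. If $M$ halts, its probability tends to $1$ by Lemma~\ref{lem:interval}. An algorithm separating these two cases would solve the halting problem. This proves item 2 and completes the proof of Theorem~\ref{thm:main}. \qed

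\end{document}
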